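\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}^*_B}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}_B}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Uniform Small Volume Expansion for Plasmonic Nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the far-field expansion of Ammari, Deng and Millien for the electromagnetic field scattered by one or several plasmonic nanoparticles. It consists of a resolvent estimate for a self-adjoint operator on divergence-free fields, followed by a Neumann series. Let $\delta$ be the size of the particles and $d_\sigma$ the distance from their contrasts to the Neumann-Poincar\'e spectrum. We obtain the original remainder $O(\delta^4/d_\sigma)$ unless the permittivity and the permeability resonate simultaneously. In that case we show by an example that the original remainder is false. We then find the sharp one, and we restore $O(\delta^4/d_\sigma)$ in all cases by adding a magnetoelectric coupling to the polarization tensors.
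\end{abstract}

\noindent{\footnotesize {\bf Mathematics subject classification (MSC2020):} 35Q61, 35C20, 78A45}

\section{Introduction}

A metallic particle much smaller than the wavelength scatters light strongly at certain frequencies. This effect underlies the use of such particles as contrast agents and as local heat sources. In the quasi-static description the particle radiates like a dipole, whose strength blows up when the material contrast meets the spectrum of the Neumann-Poincar\'e operator. Since the interesting frequencies are close to this singularity, one needs to know how the error of the dipole approximation depends on the distance to it.

For the full Maxwell equations this question was addressed by Ammari, Deng and Millien \cite{ADM}. Let $d_\eps$ and $d_\mu$ be the distances from the electric and magnetic contrasts to the spectrum, and let $d_\sigma$ be the smaller one. Their main results, Theorems 5.9 and 5.10 of the arXiv version, concern one and two particles of size $\delta$ in the regime $\delta/d_\sigma\ll1$. They state that the scattered field is that of an electric and a magnetic dipole, up to $O(\delta^4/d_\sigma)$. The derivation starts from a boundary system for tangential densities. The dipoles are assembled from several terms of its expansion, with the help of surface Helmholtz decompositions, Calder\'on identities and resolvent bounds for a non-self-adjoint operator. Ammari, Ruiz, Yu and Zhang \cite{ARYZ} treat the same system by constructing a basis of generalized eigenfunctions, under additional assumptions on the spectrum.

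Volume integral equations offer another route. The static volume operator is self-adjoint, and its relation to the Neumann-Poincar\'e operator is known from Friedman and Pasciak \cite{FP} and Costabel, Darrigrand and Sakly \cite{CDS}. It was applied to plasmonic resonances by Ammari and Millien \cite{AM} (see also \cite{AMV}), by Ghandriche and Sini \cite{GS}, and by Mukherjee and Sini \cite{MS}. The papers \cite{AM,GS,MS} are the closest to ours, and the idea of perturbing the static volume operator is taken from them. They consider non-magnetic particles, split $L^2$ into three subspaces, and expand in eigenfunctions near a selected resonance. For volume equations with both contrasts away from resonance, see \cite{BS}.

In this paper, we show that neither a splitting nor an eigenfunction expansion is needed. We take as unknowns the polarization and the magnetization, and we work in the space of divergence-free fields. There the static resolvent has norm at most $1/d_\sigma$, and its integral over the particle is the polarization tensor. The Maxwell system is a perturbation of size $O(\delta)$, whose first-order part is off-diagonal. One Neumann series then gives existence, uniqueness and the expansion, for any number of particles. The proof occupies sections \ref{sec:op} and \ref{sec:exp} and uses no lemma from the papers above.

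The statement in \cite{ADM} needs one correction. The remainder that we obtain is
\begin{equation}\label{intro}
O\Big(\frac{\delta^4}{d_\sigma}+\frac{\delta^4}{d_\eps d_\mu}\Big).
\end{equation}
This is the remainder $O(\delta^4/d_\sigma)$ of \cite{ADM} whenever one of the two contrasts stays away from the spectrum. When both approach it, we do not prove the estimate of \cite{ADM}, because it is false: the second term in (\ref{intro}) is attained within Drude's model, for one particle as well as for two. We prove instead that $O(\delta^4/d_\sigma)$ holds without exception once the two polarization tensors are replaced by a coupled $6\times6$ tensor.

We proceed as follows. Sections \ref{sec:res} and \ref{sec:drude} fix the notation for the resonances and the materials. Section \ref{sec:op} contains the two operator estimates that we need. In section \ref{sec:exp} we derive the main results, Theorems \ref{th:main} and \ref{th:coupled}. Section \ref{sec:ex} gives the example, and section \ref{sec:end} a few closing comments.

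\section{Plasmonic resonances}\label{sec:res}

Let $B\subset\R^3$ be a bounded open set of class $C^{1,\eta}$, $0<\eta<1$, with outward normal $\nu$. We do not assume that $B$ is connected. For $k\ge0$ put $\Gamma^k(x)=-e^{ik|x|}/(4\pi|x|)$. The single layer potential and the Neumann-Poincar\'e operator are
\[
\cS[\varphi](x)=\int_{\dr B}\Gamma^0(x-y)\varphi(y)\,d\sigma(y),\qquad
\cK[\varphi](x)=\int_{\dr B}\frac{(x-y)\cdot\nu(x)}{4\pi|x-y|^3}\,\varphi(y)\,d\sigma(y).
\]
We use the following classical facts \cite{AK,McL}. The map $\cS:H^{-1/2}(\dr B)\to H^1(B)$ is bounded, and the normal trace from inside $B$ satisfies
\begin{equation}\label{jump}
\nu\cdot\nabla\cS[\varphi]=\big(-\tfrac12I+\cK\big)[\varphi],\qquad\varphi\in L^2(\dr B).
\end{equation}
The operator $\cK$ is compact on $L^2(\dr B)$. Its spectrum $\sigma(\cK)$ lies in $[-\frac12,\frac12]$ and contains $\frac12$. It does not contain $-\frac12$ if $\R^3\setminus\overline B$ is connected.

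For $\lambda\notin\sigma(\cK)$, the polarization tensor is the matrix $M(\lambda,B)$ given by
\begin{equation}\label{defM}
M(\lambda,B)\,a=\int_{\dr B}y\,(\lambda I-\cK)^{-1}[\nu\cdot a](y)\,d\sigma(y),\qquad a\in\C^3.
\end{equation}
If $B=B_1\cup B_2$ with disjoint closures, then $L^2(\dr B)=L^2(\dr B_1)\oplus L^2(\dr B_2)$. In this splitting $\cK$ is the block operator $\mathbb{K}^*_{B_1\cup B_2}$ of \cite{ADM}, and (\ref{defM}) is their two-particle tensor. Several particles therefore require no separate treatment.

\section{Material parameters and Drude's model}\label{sec:drude}

The background has permittivity $\eps_m>0$ and permeability $\mu_m>0$. The particles have parameters $\eps_c,\mu_c\in\C\setminus\{0\}$. We set
\[
\lambda_\eps=\frac{\eps_c+\eps_m}{2(\eps_c-\eps_m)},\qquad
\lambda_\mu=\frac{\mu_c+\mu_m}{2(\mu_c-\mu_m)},\qquad
M^e=M(\lambda_\eps,B),\qquad M^h=M(\lambda_\mu,B),
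\]
\[
d_\eps=\dist(\lambda_\eps,\sigma(\cK)),\qquad d_\mu=\dist(\lambda_\mu,\sigma(\cK)),\qquad d_\sigma=\min\{d_\eps,d_\mu\},
\]
and we assume that $d_\sigma>0$. The non-magnetic case $\mu_c=\mu_m$ is included. In that case $\lambda_\mu=d_\mu=\infty$, and $M^h$ and all resolvents at $\lambda_\mu$ are understood to be zero. The same convention applies if $\eps_c=\eps_m$.

The model considered in \cite{ADM} is Drude's. At the angular frequency $\omega$ it reads
\begin{equation}\label{drude}
\eps_c=\eps_0\Big(1-\frac{\omega_p^2}{\omega(\omega+i\tau^{-1})}\Big),\qquad
\mu_c=\mu_0\Big(1-\frac{F\omega^2}{\omega^2-\omega_0^2+i\tau^{-1}\omega}\Big),
\end{equation}
with positive parameters and damping $\tau^{-1}$. Our constants will not depend on $\eps_c$ or $\mu_c$, so they are in particular uniform in $\tau$. We use (\ref{drude}) only in section \ref{sec:ex}.

\section{Volume integral operators}\label{sec:op}

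\subsection{Definitions}

We work in the Hilbert space
\[
X=\{f\in L^2(B)^3:\ \nabla\cdot f=0\ \text{in }B\},
\]
with the $L^2$ inner product $\langle\cdot,\cdot\rangle$. No boundary condition is imposed. Each $f\in X$ has a normal trace $\nu\cdot f\in H^{-1/2}(\dr B)$. Functions on $B$ are extended by zero, and the extension of $f\in X$ has divergence $-(\nu\cdot f)\,d\sigma$ in $\R^3$.

Let $\cV^k[f]=-\Gamma^k*f$. Since $(\Delta+k^2)\cV^k[f]=-f$, we have
\begin{equation}\label{curlcurl}
\nabla\times\nabla\times\cV^k[f]=f+(k^2+\nabla\nabla\cdot)\cV^k[f]\quad\text{in }\R^3.
\end{equation}
Restricting to $B$, we define
\[
\cT^k[f]=\tfrac12f+(k^2+\nabla\nabla\cdot)\cV^k[f],\qquad \cL^k[f]=\nabla\times\cV^k[f],
\]
and we write $\cT=\cT^0$, $\cL=\cL^0$. Both $\cT^k$ and $\cL^k$ map $X$ into itself, the former because of (\ref{curlcurl}).

\begin{lemm}\label{le:pert}
There is a constant $C$, depending only on $B$, such that for $0\le k\le1$
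\[
\|\cL\|\le C,\qquad\|\cL^k-\cL\|+\|\cT^k-\cT\|\le Ck^2.
\]
\end{lemm}

\begin{proof}
We have $\Gamma^k(x)-\Gamma^0(x)=g(|x|)$ with $g(s)=-\frac{ik}{4\pi}\int_0^1e^{ikst}\,dt$, so $|g'|\le k^2$ and $|g''|\le k^3$. The first derivatives of $\Gamma^k-\Gamma^0$ are thus bounded by $k^2$. Its second distributional derivatives are therefore functions, bounded by $C(k^3+k^2/|x|)$. Hence, on $B\times B$, the kernels of $\cL^k-\cL$ and $\cT^k-\cT$ are bounded by $Ck^2/|x-y|$. The kernel of $\cL$ is bounded by $C/|x-y|^2$. Young's inequality gives the result.
\end{proof}

\subsection{Resolvent estimate}

The link between $\cT$ and $\cK$ goes back to \cite{FP,CDS}. We prove the form that we need directly. The way in which the spectrum is transferred is in the spirit of Krein's theorem on symmetrizable operators; see \cite{KPS}.

\begin{prop}\label{pr:res}
The operator $\cT$ is bounded and self-adjoint on $X$, and $\sigma(\cT)\subset\sigma(\cK)$. For $\lambda\notin\sigma(\cK)$ and $a\in\C^3$,
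\begin{equation}\label{res}
\|(\lambda I-\cT)^{-1}\|\le\frac1{\dist(\lambda,\sigma(\cK))},\qquad
\int_B(\lambda I-\cT)^{-1}[a]\,dy=M(\lambda,B)\,a.
\end{equation}
\end{prop}

\begin{proof}
The operator $\nabla\nabla\cdot\cV^0$ is the Fourier multiplier with the bounded real symmetric symbol $-\xi\xi^\top/|\xi|^2$. Hence $\cT$ is bounded and self-adjoint. Moreover, $\nabla\cdot\cV^0[f]=\Gamma^0*((\nu\cdot f)\,d\sigma)$ for $f\in X$, that is,
\begin{equation}\label{TS}
(\cT-\tfrac12I)[f]=\nabla\cS[\nu\cdot f].
\end{equation}
Let $\varphi\in L^2(\dr B)$. By (\ref{jump}) and (\ref{TS}), $\cT\nabla\cS[\varphi]=\nabla\cS\cK[\varphi]$. For non-real $\lambda$ it follows that
\[
(\lambda I-\cT)^{-1}\nabla\cS[\varphi]=\nabla\cS(\lambda I-\cK)^{-1}[\varphi].
\]
Take a bounded open interval whose closure does not meet $\sigma(\cK)$, and let $\Pi$ be the corresponding spectral projection of $\cT$. Stone's formula \cite[Theorem VII.13]{RS} expresses $\Pi$ through the jump of the resolvent across the interval. The right-hand side above has no jump there, so $\Pi\nabla\cS[\varphi]=0$. By density this holds for all $\varphi\in H^{-1/2}(\dr B)$, and (\ref{TS}) gives $\Pi(\cT-\frac12I)=0$. Since $\frac12\in\sigma(\cK)$ lies outside the closed interval, $\Pi=0$. Thus $\sigma(\cT)\subset\sigma(\cK)$, and the norm bound follows from self-adjointness.

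Finally, put $\varphi=(\lambda I-\cK)^{-1}[\nu\cdot a]$ and $f=(\lambda-\frac12)^{-1}(a+\nabla\cS[\varphi])\in X$. By (\ref{jump}), $\nu\cdot f=\varphi$. Then (\ref{TS}) gives $(\lambda I-\cT)[f]=a$, and the divergence theorem gives $\int_Bf\,dy=\int_{\dr B}y\,\varphi\,d\sigma=M(\lambda,B)a$.
\end{proof}

\section{Small volume expansion}\label{sec:exp}

\subsection{Volume potential formulation}

The particles occupy $D=z+\delta B$. Let $\eps_D,\mu_D$ be equal to $\eps_c,\mu_c$ in $D$ and to $\eps_m,\mu_m$ elsewhere. Given a plane wave $(E^i,H^i)$ of the background with $|E^i|=1$, we look for $E,H\in H_{\rm loc}({\rm curl},\R^3)$ such that
\begin{equation}\label{maxwell}
\nabla\times E=i\omega\mu_DH,\qquad\nabla\times H=-i\omega\eps_DE\qquad\text{in }\R^3,
\end{equation}
and such that $(E-E^i,H-H^i)$ satisfies the Silver-M\"uller radiation condition.

Set $k_m=\omega\sqrt{\eps_m\mu_m}$, $Z=\sqrt{\mu_m/\eps_m}$ and $\kappa=\delta k_m$. We write $U^i=(E^i,ZH^i)$ and $U^i_\delta(y)=U^i(z+\delta y)$. As in \cite{ADM}, the dyadic Green function is
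\[
G(x,z)=\eps_m\big(\Gamma^{k_m}(x-z)I+k_m^{-2}D_x^2\Gamma^{k_m}(x-z)\big).
\]
The field of a pair of dipoles $(p,q)\in\C^6$ located at $z$ is
\[
\bG(x,z)(p,q)=-\omega^2\mu_mG(x,z)p-\frac{ik_m}{\eps_m}\nabla\times G(x,z)q.
\]
Equivalently, it is $-(k_m^2+\nabla\nabla\cdot)(\Gamma^{k_m}p)-ik_m\nabla\times(\Gamma^{k_m}q)$, evaluated at $x-z$. On $X^2$ we introduce
\begin{gather*}
\cR=\begin{pmatrix}(\lambda_\eps I-\cT)^{-1}&0\\0&(\lambda_\mu I-\cT)^{-1}\end{pmatrix},\\
\cA=\begin{pmatrix}\cT^\kappa-\cT&i\kappa\cL^\kappa\\-i\kappa\cL^\kappa&\cT^\kappa-\cT\end{pmatrix},\qquad
\cJ=\begin{pmatrix}0&i\cL\\-i\cL&0\end{pmatrix}.
\end{gather*}
The next lemma is the classical Lippmann-Schwinger equation in this notation.

\begin{lemm}\label{le:LS}
The solutions of the scattering problem correspond one-to-one to the solutions $W\in X^2$ of
\begin{equation}\label{LS}
W=\cR[U^i_\delta+\cA W].
\end{equation}
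For $x\notin\overline D$,
\begin{equation}\label{rep}
E(x)-E^i(x)=\delta^3\int_B\bG(x,z+\delta y)W(y)\,dy.
\end{equation}
\end{lemm}

\begin{proof}
Regard all fields as functions of $y=(x-z)/\delta$. Given a solution, define $W=(P,Q)$ by
\begin{equation}\label{PQ}
P=(\eps_c/\eps_m-1)E,\qquad Q=(\mu_c/\mu_m-1)ZH\qquad\text{in }B.
\end{equation}
By (\ref{maxwell}), $E$ and $H$ are curls in $B$, so $W\in X^2$. The system (\ref{maxwell}) becomes
\[
\nabla\times E=i\kappa(ZH+Q),\qquad\nabla\times(ZH)=-i\kappa(E+P).
\]
For given $P,Q$, identity (\ref{curlcurl}) shows that these equations are solved by
\begin{equation}\label{fields}
\begin{aligned}
E&=E^i+(\kappa^2+\nabla\nabla\cdot)\cV^\kappa[P]+i\kappa\nabla\times\cV^\kappa[Q],\\
ZH&=ZH^i+(\kappa^2+\nabla\nabla\cdot)\cV^\kappa[Q]-i\kappa\nabla\times\cV^\kappa[P].
\end{aligned}
\end{equation}
These fields satisfy the radiation condition. They are the only such solution, because an entire radiating solution of the free Maxwell equations vanishes \cite[Chapter 6]{CK}.

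Now $(\eps_c/\eps_m-1)^{-1}=\lambda_\eps-\frac12$, and likewise for $\mu$. So, for the fields (\ref{fields}), the relations (\ref{PQ}) are equivalent to (\ref{LS}). This proves the correspondence in both directions. Formula (\ref{rep}) is the first line of (\ref{fields}) written in the variable $x$.
\end{proof}

\subsection{Derivation of the asymptotic formula}

Fix $r>0$ and an upper bound for $k_m$. In the rest of this section, constants depend only on these two numbers and on $B$. We assume that
\begin{equation}\label{regime}
\delta\le c_0\min\{1,d_\sigma\}
\end{equation}
for a small constant $c_0$. This is the regime $\delta/d_\sigma\ll1$ specified in \cite{ADM} just before the main theorems.

We first require $c_0$ to be so small that $\kappa\le1$ and $|\delta y|\le r/2$ on $B$. Lemma \ref{le:pert}, Proposition \ref{pr:res} and the mean value theorem give
\begin{equation}\label{four}
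\|\cR\|\le\frac1{d_\sigma},\quad
\|\cR\cJ\cR\|\le\frac C{d_\eps d_\mu},\quad
\|\cA-\kappa\cJ\|\le C\delta^2,\quad
\|U^i_\delta-U^i(z)\|\le C\delta.
\end{equation}
The second bound holds because $\cJ$ is off-diagonal, so that each entry of $\cR\cJ\cR$ contains one electric and one magnetic resolvent. After decreasing $c_0$, both $\|\cA\|$ and $\|\kappa\cJ\|$ are at most $d_\sigma/2$. We can then define
\[
\widetilde\cR=(I-\kappa\cR\cJ)^{-1}\cR=\cR(I-\kappa\cJ\cR)^{-1},\qquad\|\widetilde\cR\|\le2/d_\sigma,
\]
and we note that
\begin{equation}\label{diff}
\widetilde\cR-\cR=\kappa\,\cR\cJ\cR\,(I-\kappa\cJ\cR)^{-1}.
\end{equation}

\begin{prop}\label{pr:W}
Under (\ref{regime}), equation (\ref{LS}) has a unique solution, and
\[
\|W\|\le\frac C{d_\sigma},\qquad
\|W-\widetilde\cR[U^i(z)]\|\le\frac{C\delta}{d_\sigma},\qquad
\|\widetilde\cR-\cR\|\le\frac{C\delta}{d_\eps d_\mu}.
\]
\end{prop}

\begin{proof}
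Since $\|\cR\cA\|\le\frac12$, the Neumann series gives existence, uniqueness and the first bound. Subtracting $\kappa\cR\cJ W$ from both sides of (\ref{LS}), we find
\[
W=\widetilde\cR\big[U^i_\delta+(\cA-\kappa\cJ)W\big].
\]
By (\ref{four}) and (\ref{regime}), the bracket differs from $U^i(z)$ by at most $C(\delta+\delta^2/d_\sigma)\le C\delta$. This gives the second bound. The third follows from (\ref{diff}) and (\ref{four}).
\end{proof}

Define two $6\times6$ matrices by
\[
\bM a=\int_B\cR[a]\,dy,\qquad\widetilde\bM a=\int_B\widetilde\cR[a]\,dy,\qquad a\in\C^6.
\]
By (\ref{res}), $\bM={\rm diag}(M^e,M^h)$. We can now state the main results. In both of them, $B$ may have any finite number of components.

\begin{theo}\label{th:main}
Under (\ref{regime}), the scattering problem has a unique solution. For $|x-z|\ge r$,
\begin{equation}\label{main}
\begin{split}
E(x)-E^i(x)={}&-\delta^3\omega^2\mu_mG(x,z)M^eE^i(z)\\
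&-\delta^3\frac{i\omega\mu_m}{\eps_m}\nabla\times G(x,z)M^hH^i(z)+\rho(x),
\end{split}
\end{equation}
where, with $C$ independent of $\delta$, $\eps_c$ and $\mu_c$,
\[
|\rho(x)|\le\frac C{|x-z|}\,\frac{\delta^4}{d_\sigma}\Big(1+\frac1{\max\{d_\eps,d_\mu\}}\Big).
\]
In particular, $\rho=O(\delta^4/d_\sigma)$ uniformly as $d_\sigma\to0$, provided that $\max\{d_\eps,d_\mu\}$ stays bounded away from zero.
\end{theo}

\begin{theo}\label{th:coupled}
Under (\ref{regime}), and with no further condition on the contrasts, we have for $|x-z|\ge r$
\[
\big|E(x)-E^i(x)-\delta^3\bG(x,z)\widetilde\bM U^i(z)\big|\le\frac C{|x-z|}\,\frac{\delta^4}{d_\sigma}.
\]
\end{theo}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:coupled}]
Existence and uniqueness follow from Lemma \ref{le:LS} and Proposition \ref{pr:W}. For $|x-z|\ge r$ and $y\in B$,
\[
|\bG(x,z)|\le\frac C{|x-z|},\qquad|\bG(x,z+\delta y)-\bG(x,z)|\le\frac{C\delta}{|x-z|}.
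\]
In (\ref{rep}), replace $\bG(x,z+\delta y)$ by $\bG(x,z)$, and then $W$ by $\widetilde\cR[U^i(z)]$. By the first two bounds of Proposition \ref{pr:W}, each step costs at most $C\delta^4/(d_\sigma|x-z|)$. This proves Theorem \ref{th:coupled}.

By the third bound, replacing $\widetilde\bM$ by $\bM$ costs at most $C\delta^4/(d_\eps d_\mu|x-z|)$, and $d_\eps d_\mu=d_\sigma\max\{d_\eps,d_\mu\}$. Since $k_mZ=\omega\mu_m$, the field $\delta^3\bG(x,z)\bM U^i(z)$ is the sum of the two dipole terms in (\ref{main}). This proves Theorem \ref{th:main}.
\end{proof}

\section{Illustration at a double resonance}\label{sec:ex}

This section is not needed for the proofs above. We show that the proviso at the end of Theorem \ref{th:main} cannot be removed. Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$, and let $\Pi_s$ be the orthogonal projection of $X$ onto $\ker(sI-\cT)$.

\begin{lemm}\label{le:shape}
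There exist a smooth set $B$ and numbers $s,t\in\sigma(\cK)\cap(-\frac12,\frac12)$ such that
\[
\langle\cL\Pi_te_2,\Pi_se_1\rangle\ne0.
\]
One can take for $B$ either two disjoint balls or a domain diffeomorphic to a ball.
\end{lemm}

\begin{proof}
Let $w=\cV^0[1]$ be the Newtonian potential of $B$. Then $\cL[e_2]=\nabla w\times e_2$ and $(\cT-\frac12I)[e_1]=\nabla\dr_1w$, so
\[
\Theta(B):=\langle\cL[e_2],(\cT-\tfrac12I)[e_1]\rangle=e_2\cdot\int_B\nabla\dr_1w\times\nabla w\,dy.
\]
We first find $B$ with $\Theta(B)\ne0$. Let $B_1,B_2$ be disjoint balls with centers $c_1=0$, $c_2=Le_3$ and volumes $4\pi m_1\ne4\pi m_2$, and let $B=B_1\cup B_2$. Then $w=w_1+w_2$, where $\nabla w_l=-(y-c_l)/3$ in $B_l$ and $w_l=m_l/|y-c_l|$ outside $B_l$. In $B_1$,
\[
\nabla\dr_1w\times\nabla w=-\frac13\nabla\dr_1w\times(y-c_1)-\frac13e_1\times\nabla w_2+m_2^2\,\frac{e_1\times(y-c_2)}{|y-c_2|^6},
\]
and in $B_2$ the same formula holds with the two balls exchanged. The first term integrates to zero over $B_1$, because it is the curl of a field normal to $\dr B_1$. The integral of the second term cancels its counterpart on $B_2$, because $\nabla\Gamma^0$ is odd and hence $\int_{B_1}\nabla w_2+\int_{B_2}\nabla w_1=0$. Therefore
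\[
\Theta(B)=m_2^2\int_{B_1}\frac{L-y_3}{|y-c_2|^6}\,dy-m_1^2\int_{B_2}\frac{y_3}{|y|^6}\,dy.
\]
As $L\to\infty$, we get $L^5\Theta(B)\to4\pi m_1m_2(m_2-m_1)\ne0$. We fix $L$ so large that $\Theta(B)\ne0$.

For subsets of a fixed ball, $\nabla w$ and $D^2w$ depend continuously in $L^2$ on the characteristic function of the set, taken in $L^2$. Hence so does $\Theta$. It therefore remains nonzero if we join the two balls by a sufficiently thin smooth neck, which produces a domain diffeomorphic to a ball.

For either choice of $B$, Proposition \ref{pr:res} shows that $\sigma(\cT)$ is a countable subset of $\sigma(\cK)\subset(-\frac12,\frac12]$. Thus $\sum_s\Pi_s=I$ strongly, and
\[
0\ne\Theta(B)=\sum_s\sum_t(s-\tfrac12)\langle\cL\Pi_te_2,\Pi_se_1\rangle.
\]
Some term of this sum is nonzero, and for that term $s\ne\frac12$. It remains to exclude $t=\frac12$. If $\cT[f]=\frac12f$, Plancherel's theorem gives $\xi\cdot\hat f(\xi)=0$ for all $\xi$. As $\hat f$ is continuous, $\hat f(0)=0$, so $f$ is orthogonal to constant fields. Hence $\Pi_{1/2}e_2=0$.
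\end{proof}

Take $B,s,t$ as in Lemma \ref{le:shape}, and fix $\omega$ and $F\in(0,1)$. At $\tau=\infty$, the parameters in (\ref{drude}) can be given any negative values by choosing $\omega_p$ and $\omega_0\in(0,\omega)$. We choose the values $\eps_c=\eps_m\frac{2s+1}{2s-1}$ and $\mu_c=\mu_m\frac{2t+1}{2t-1}$, for which $\lambda_\eps=s$ and $\lambda_\mu=t$. The incident wave is $U^i(x)=(e_1,e_2)e^{ik_m(x_3-z_3)}$.

\begin{prop}\label{pr:sharp}
With these choices, let $\tau\to\infty$ and $\delta\tau\to0$. Then $d_\eps$ and $d_\mu$ are both of order $\tau^{-1}$, so that $\delta/d_\sigma\to0$. For $x$ in a dense open subset of $\R^3\setminus\{z\}$, the remainder in (\ref{main}) satisfies
\[
\frac{d_\eps d_\mu}{\delta^4}\,|\rho(x)|\longrightarrow c(x)>0.
\]
In particular, $\rho(x)$ is not $O(\delta^4/d_\sigma)$.
\end{prop}

\begin{proof}
At $\tau^{-1}=0$, the derivatives of $\eps_c$ and $\mu_c$ with respect to $\tau^{-1}$ are positive multiples of $i$. Hence there are $\alpha,\beta>0$ such that
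\[
\tau(\lambda_\eps-s)\to-i\alpha,\qquad\tau(\lambda_\mu-t)\to-i\beta.
\]
Since $|{\rm Im}\,\lambda_\eps|\le d_\eps\le|\lambda_\eps-s|$, we have $\tau d_\eps\to\alpha$, and likewise $\tau d_\mu\to\beta$. By the spectral theorem and dominated convergence,
\[
\tau^{-1}\cR\longrightarrow{\rm diag}\big(i\alpha^{-1}\Pi_s,\ i\beta^{-1}\Pi_t\big)\quad\text{strongly.}
\]
Moreover, $\|\kappa\cJ\cR\|=O(\delta\tau)\to0$. It follows from (\ref{diff}) that $(\kappa\tau^2)^{-1}(\widetilde\bM-\bM)(e_1,e_2)$ converges to a vector $(p,q)\in\C^6$ with
\[
p=-\frac i{\alpha\beta}\int_B\Pi_s\cL\Pi_te_2\,dy,\qquad
p\cdot e_1=-\frac i{\alpha\beta}\langle\cL\Pi_te_2,\Pi_se_1\rangle\ne0.
\]
For each fixed $x\ne z$, Theorem \ref{th:coupled} gives
\[
\rho(x)=\delta^3\bG(x,z)(\widetilde\bM-\bM)(e_1,e_2)+O(\delta^4\tau).
\]
Therefore $\rho(x)/(\delta^4\tau^2)\to k_m\bG(x,z)(p,q)$. This limit is real-analytic in $x\ne z$. It is not identically zero, since $p\ne0$ produces a singularity of order $|x-z|^{-3}$ at $z$. It is thus nonzero on a dense open set.
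\end{proof}

Proposition \ref{pr:sharp} applies however fast $\delta/d_\sigma$ tends to zero. No strengthening of (\ref{regime}) can therefore rescue the remainder $O(\delta^4/d_\sigma)$ for the uncoupled tensors.

\section{Concluding remarks}\label{sec:end}

We have derived the uniform dipole approximation of \cite{ADM}, for any number of particles, from the resolvent of one self-adjoint operator. The restriction to divergence-free fields is what makes $d_\sigma$ the only relevant distance. On all of $L^2(B)^3$, the operator $\cT$ would also have the eigenvalue $-\frac12$, carried by $\nabla H^1_0(B)$, and the estimates would degenerate as $\eps_c$ or $\mu_c$ tends to zero.

The qualitative conclusion of \cite{ADM} survives at a double resonance. By Theorem \ref{th:main}, when $d_\sigma\le1$ the remainder is always smaller than the resonant scale $\delta^3/d_\sigma$ by a factor $O(\delta/d_\sigma)$. An off-diagonal term of order $\delta$ is already present in the boundary systems of \cite{ADM,ARYZ}. Theorem \ref{th:coupled} and Proposition \ref{pr:sharp} show that it is the only obstruction to the remainder $O(\delta^4/d_\sigma)$, and that the obstruction does occur.

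\end{document}
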